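\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\Es}{{\rm Es}}
\newcommand{\p}{\partial}
\newcommand{\pairs}{{\mathcal A}}
\newcommand{\ext}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\good}{{\mathcal G}}
\newenvironment{aside}
{\medskip\hrule\begin{quote}\small}{\end{quote}\hrule\medskip}

\title{A short construction of the two-sided\\ loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler proved that a loop-erased random walk in $\Z^d$, conditioned to pass
through the origin, has a local limit, with a uniform multiplicative error that
decays like a power of the distance to the boundary. We give a short proof that
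is the same for all $d\geq 2$ and uses only classical estimates for simple
random walk.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Lawler \cite{Ltwo} on the
existence of the infinite two-sided loop-erased random walk (LERW). We first
recall the statement. The one-sided infinite LERW \cite{LLERW} is the
chronological loop-erasure of a simple random walk conditioned not to return to
its starting point. The two-sided walk describes a long LERW viewed from one of
its interior vertices.

Let $C_n=\{z\in\Z^d:|z|<e^n\}$. Let $\pairs_n$ be the set of ordered pairs
$\gamma=(\gamma^1,\gamma^2)$ of self-avoiding walks (SAWs) that start at the
origin, stop on first leaving $C_n$, and have only the origin in common. There
are two natural approximations to the two-sided walk.

\begin{itemize}
\item {\bf Two tilted one-sided walks.} Let $\mu_n$ be the law of the infinite
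LERW stopped on leaving $C_n$. For $\gamma\in\pairs_n$ put
\[ \lambda_n(\gamma)=\mu_n(\gamma^1)\,\mu_n(\gamma^2)\,e^{-L_n(\gamma)} . \]
Here $L_n(\gamma)$ is the random walk loop measure of the loops in
$C_n\setminus\{0\}$ that meet both paths. When $d=2$, loops that disconnect $0$
from $\p C_n$ are not counted. Let $\lambda_n^\#$ be $\lambda_n$ normalized to
have mass one.

\item {\bf An excursion through the origin.} Let $0\in A\subset \Z^d$, and let
$x,y$ be distinct points of the outer boundary $\p A$. Erase the loops from a
random walk excursion from $x$ to $y$ in $A$, and condition the resulting SAW to
visit $0$. We regard it as a pair of SAWs, from $0$ to $x$ and from $0$ to $y$,
and write $\lambda^\#_{A,x,y}$ for its law.
\end{itemize}

We write $\eta\prec\gamma$ if each path of $\eta$ is an initial segment of the
corresponding path of $\gamma$. For a measure $\nu$ on pairs,
$\nu[\eta]=\nu\{\gamma:\eta\prec\gamma\}$.

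\begin{theorem}[Lawler]\label{main}
Let $d\geq2$. There exist $\alpha>0$, $C<\infty$, and positive numbers $p(\eta)$
such that for all integers $1\leq k<n$ and all $\eta\in\pairs_k$,
\begin{equation}\label{main1}
 \left|\log\frac{\lambda_n^\#[\eta]}{p(\eta)}\right|\leq C e^{\alpha(k-n)} .
\end{equation}
If $A\supset C_{n+1}$ and $x,y\in\p A$ are joined by some SAW in $A$ through the
origin, then also
\begin{equation}\label{main2}
 \left|\log\frac{\lambda_{A,x,y}^\#[\eta]}{p(\eta)}\right|\leq C e^{\alpha(k-n)} .
\end{equation}
\end{theorem}

In particular, both measures give $\eta$ the mass
$p(\eta)[1+O(e^{\alpha(k-n)})]$. The limits $p(\eta)$ form a consistent family of
probability measures, which defines the two-sided LERW. In \cite{Ltwo} the set
$A$ is assumed to be simply connected; we do not need this. Throughout, the
constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $d$.

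The only earlier proof that we know is the one in \cite{Ltwo}, which is written
out for $d=2,3$. It couples two pairs of walks scale by scale, following
\cite{Lnon,LVer}, and it has been adapted to related problems in \cite{LS}. We
keep its two guiding principles: paths conditioned to avoid each other separate,
and distant scales interact weakly. Three steps are done differently.

\begin{itemize}
\item A walk conditioned to avoid a set on one side of a sphere has a good chance
of moving to the other side. This lemma is due to Masson \cite{Masson} for $d=2$
and Shiraishi \cite{Shir} for $d=3$; see also \cite[Appendix A]{Ltwo}. We obtain
it by optional stopping for one harmonic polynomial. Quadratic barriers of this
kind are a standard device for elliptic equations.

\item Separation lemmas go back to \cite{Lcut}, and versions for LERW are in
\cite{Masson,Shir,BHJ,LV}. We compare a pair of paths with a product of two
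Green's functions. Then only the distance between the tips has to be controlled,
both ends can be treated at once, and lower bounds require no information about
loop-erasure. The sum over the last separated scale is Kesten's argument for
percolation arms \cite{Kscal}. The resulting independence up to constants has a
one-path precursor in \cite[Section 4.1]{Masson}.

\item We construct no coupling. Bounded ratios give a contraction, as in
Doeblin's argument and in Kesten's construction of the incipient infinite cluster
\cite{Kiic}. The failure of the Markov property is absorbed by a telescoping sum
over scales, an idea from the theory of Gibbs measures \cite{Bowen}.
\end{itemize}

As a result we do not need cut points, the disconnection exponent, or asymptotics
for planar loop measures. The results that we quote are textbook facts from
\cite{LL}, and they are listed in Sections \ref{notsec} and \ref{estsec}.

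Sections \ref{loopsec} and \ref{rwsec} contain estimates for loops and for one
walk. The separation lemma is proved in Section \ref{pairsec}. In Section
\ref{regsec} it is used to prove the theorem up to multiplicative constants.
Section \ref{mixsec} turns this into exponential convergence, and Section
\ref{finalsec} collects the pieces.

\section{The main estimates}

\subsection{Notation}\label{notsec}

\begin{itemize}
\item $B(v,r)=\{z\in\Z^d:|z-v|<r\}$, $B_r=B(0,r)$, and $\hat D=D\setminus\{0\}$.
We write $\pairs(r)$ for $\pairs_{\log r}$, where $r$ need not be a power of $e$.

\item The last vertex of a path that is stopped on entering or leaving a set is
its {\em tip}. When a stopped path, or a family of them, is used as a set of
vertices, {\em the tips are left out}.

\item The loop measure $m$ gives an unrooted loop of $j$ steps the mass
$(2d)^{-j}\,i/j$, where $i\leq j$ is its number of distinct rootings. For
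$D\subsetneq\Z^d$ and finite $V\subset D$, let
\[ w_D(V)=(2d)^{-\#V}\exp\{m(\mbox{loops in $D$ that meet $V$})\}. \]
In $w_{\hat D}(V)$ the origin is omitted from $V$. We abbreviate
$w=w_{\hat\Z^d}$. Clearly $w_D(V)$ increases with $D$, and for disjoint $V,V'$,
\begin{equation}\label{chain}
 w_D(V\cup V')=w_D(V)\,w_{D\setminus V}(V').
\end{equation}

\item A walk of $j$ steps has weight $(2d)^{-j-1}$, and $G_D(u,v)$ is the total
weight of the walks from $u$ to $v$ in $D$. This is the usual Green's function
divided by $2d$.

\item For finite $K\ni0$, $g_K$ is the function that vanishes on $K$, is harmonic
off $K$, and at infinity is asymptotic to $1$ (if $d\geq3$) or to
$\frac2\pi\log|z|$ (if $d=2$). It decreases as $K$ grows.
\end{itemize}

We use two standard facts about loop-erasure \cite[Chapters 9 and 11]{LL}. First,
if $\gamma$ is a SAW in $D$, then $w_D(\gamma)$ is the total weight of the walks
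in $D$ with loop-erasure $\gamma$. Hence
\begin{equation}\label{green}
 G_D(u,v)=\sum_{\gamma:u\to v}w_D(\gamma).
\end{equation}
Second, $\mu_n(\gamma)$ is a constant multiple of $w(\gamma)\,g_\gamma(u)$, where
$u$ is the tip of $\gamma$. If $0\in K\subset C_n$ and $a\in C_n\setminus K$, then
\eqref{chain} and \eqref{green}, with $v\to\infty$, give
\begin{equation}\label{gsum}
 g_K(a)=\sum_\omega w_{\Z^d\setminus K}(\omega)\,g_{K\cup\omega}(u).
\end{equation}
The sum is over SAWs $\omega$ from $a$ that avoid $K$ and stop on leaving $C_n$,
and $u$ is the tip of $\omega$.

A {\em boundary condition outside $B_r$} is a triple $\xi=(D,x,y)$ in which
$B_r\subset D\subset\Z^d$ and each of $x,y\in D$ has a neighbor outside $B_r$. We
require that $D$ contain a pair $\gamma$ of SAWs from $0$ to $x$ and to $y$ that
meet only at $0$. Let $\nu_\xi$ be the probability measure on such pairs that is
proportional to $w_{\hat D}(\gamma)$. If $r=e^n$, we say that $\xi$ has {\em level
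$n$}.

By \eqref{chain} these measures have a {\em Markov property}. Cut both paths at
their last visits to $B_{s}$, where $1<s\leq r$. Given the outer pieces, the inner
pieces have law $\nu_{\xi'}$ for a boundary condition $\xi'$ outside $B_s$.
Similarly, conditioning on the two end edges shows that $\lambda^\#_{A,x,y}$ is a
mixture of measures $\nu_\xi$ of level $n+1$ if $A\supset C_{n+1}$.

\subsection{Some standard estimates}\label{estsec}

In the rest of Section 2 we assume $R\geq R_0$, where $R_0=R_0(d)$ is large. We
use the Harnack inequality, the order of the Green's function in a ball, and the
following estimates \cite[Chapter 6]{LL}. There exists $\beta>0$ for which they
hold.

\begin{itemize}
\item[(H)] Let $1\leq\rho\leq\rho'$, and let $K$ contain a path from $B(v,2\rho)$
to the complement of $B(v,\rho')$. A walk started outside $B(v,\rho')$ hits
$B(v,\rho)$ before $K$ with probability at most $C(\rho/\rho')^\beta$.

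\item[(G)] Let $K$ contain a path from $0$ to the complement of $B_{R/2}$, and let
$v\in B_{10R}$. Then $G_{\Z^d\setminus K}(u,v)\leq CR^{2-d}$ for $|u-v|\geq R/2$,
and $g_K(v)\leq C$ if $K$ is finite.

\item[(P)] For each $\delta>0$ and all large $r$, $g_{B_r}(z)\geq c(\delta)>0$
when $|z|\geq(1+\delta)r$.
\end{itemize}

For $d\geq3$ these follow from transience, and $K$ plays no role. For $d=2$, (P)
follows from the expansion of the potential kernel. Estimates (H) and (G) hold
because a planar walk has probability at least $c$ of making a circuit in an
annulus of fixed modulus, and a circuit hits every path that crosses the annulus.

\subsection{Loop measures}\label{loopsec}

\begin{lemma}\label{looplemma}
Let $\rho\geq R_0$, $\rho'\geq4\rho/3$, and $\rho-1\leq s\leq\rho'$. Suppose that
$K$ contains a path from $B_{\rho/2}$ to the complement of $B_s$. Then the loops
that avoid $K$, meet $B_\rho$, and leave $B_{\rho'}$ have measure at most
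$C(\rho/s)^\beta$.
\end{lemma}

\begin{proof}
A {\em trip} is a piece of walk that starts in $B_\rho$, leaves $B_{\rho'}$, and
ends on next entering $B_\rho$. Root each loop at the end $u$ of a trip, so that
it consists of $j\geq1$ trips. A walk from the edge of $B_\rho$ completes a trip
without hitting $K$ with probability at most $1-c$. Indeed, for $d\geq3$ it may
never return, and for $d=2$ it may first make a circuit in
$B_{\rho-1}\setminus B_{\rho/2}$.

On the last trip the walk gets back to $B_{7\rho/6}$ without hitting $K$ with
probability at most $C(\rho/s)^\beta$, by (H). By the Harnack inequality it then
enters $B_\rho$ at $u$ with probability at most $CH(u)$, where $H$ is the hitting
distribution of $B_\rho$ from one fixed point of $\p B_{7\rho/6}$. Now sum
$C(1-c)^{j-1}(\rho/s)^\beta H(u)$ over $j$ and $u$.
\end{proof}

Here is a first consequence. If $D\supset B_{2R}$, there is a number
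$\kappa(D,R)$ such that
\begin{equation}\label{factor}
 w_{\hat D}(\zeta)\asymp\kappa(D,R)\,w(\zeta),\qquad \zeta\in\pairs(3R/2).
\end{equation}
To see this, note that $\log[w(\zeta)/w_{\hat D}(\zeta)]$ is the measure of the
loops in $\hat\Z^d$ that meet $\zeta$ and leave $D$. By the lemma with $K=\zeta$,
this changes by $O(1)$ if $\zeta$ is replaced with $B_{3R/2}$.

\subsection{Two lemmas about simple random walk}\label{rwsec}

A {\em shell} at scale $R$ is a set $\Omega=B_{r'}\setminus B_r$ with
$R\leq r\leq5R$ and $6R\leq r'\leq7R$. A vertex of $\Omega$ is an {\em inner tip}
if it has a neighbor in $B_r$, and an {\em outer tip} if it has a neighbor outside
$B_{r'}$. The {\em depth} of $z\in\Omega$ is $\min\{|z|-r,r'-|z|\}$. A set $D$ is
{\em admissible} if it contains $\Omega$ and its complement contains a path from
$0$ to the complement of $B_{R/2}$.

Given $D$, let $\Es_s(u)$ be the probability that a walk from $u$ stays in $D$ up
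to and including its first exit from $B(u,s)$. We write $\Es=\Es_{R/32d}$.

\begin{lemma}\label{barrier}
Let $\Omega\subset D$, let $u$ be an inner or outer tip, and let
$1\leq s\leq R/32d$. With probability at least $\Es_s(u)/(16d+1)$, a walk from $u$
stays in $D$ until it leaves $B(u,s)$, and leaves at a point of $\Omega$ of depth
at least $s/16d$.
\end{lemma}

\begin{proof}
Write points as $u+z$, and let $t$ be the component of $z$ along the radial unit
vector at $u$ that points into $\Omega$. The polynomial
\[ \phi(z)=d\,t\,(2s+t)-|z|^2 \]
is discrete harmonic and vanishes at $z=0$. Stop the walk when it leaves
$D\cap B(u,s)$. At that time $|z|\leq2s$, so
$\phi(z)\leq4ds\max\{t,0\}-|z|^2$. There are three cases.
\begin{itemize}
\item The walk has left $D$. Then it is outside $\Omega$, so $t\leq|z|^2/2R$ and
$\phi\leq0$.
\item It is in $D$ and $t\leq s/8d$. Then $|z|\geq s$, so $\phi\leq-s^2/2$.
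\item It is in $D$ and $t>s/8d$. Then $\phi\leq8ds^2$, and the depth is at least
$t-|z|^2/2R\geq s/16d$.
\end{itemize}
If $q$ is the probability of the third case, optional stopping gives
$0\leq8dq-(\Es_s(u)-q)/2$.
\end{proof}

\begin{lemma}\label{onewalk}
Let $D$ be admissible, $a$ an inner tip, $x$ an outer tip, and $0<\epsilon\leq1$.
\begin{enumerate}
\item $G_D(a,x)\asymp R^{2-d}\,\Es(a)\,\Es(x)$. The walks that visit
$B_{\epsilon R}$ contribute at most $C\epsilon^\beta G_D(a,x)$.
\item If $D=\Z^d\setminus K$ with $K\subset B_r$, then $g_K(a)\asymp\Es(a)$ and
$g_K(a)-g_{K\cup B_{\epsilon R}}(a)\leq C\epsilon^\beta g_K(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run independent walks from $a$ and $x$ until they leave $B(a,s)$ and $B(x,s)$, at
points $u$ and $v$. Cutting a walk from $a$ to $x$ near both ends gives
\begin{equation}\label{cut}
 G_D(a,x)=\E\left[G_D(u,v);\ \mbox{both walks stay in }D\right].
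\end{equation}
Take $s=R/32d$. The upper bound follows from (G). The lower bound follows from
Lemma \ref{barrier}, because $G_\Omega(u,v)\geq cR^{2-d}$ when $u,v$ have depth of
order $R$. For the bound on visits we may assume $\epsilon\leq1/2$. The visit must
then be made between $u$ and $v$, and by (H) and (G) such middle pieces have
weight at most $C\epsilon^\beta R^{2-d}$.

For the second part, $g_K(a)=\E[g_K(u);\ \mbox{the walk stays in }D]$. We argue in
the same way, using (G) and (P) to bound $g_K$. The difference
$g_K-g_{K\cup B_{\epsilon R}}$ is the expected value of $g_K$ at the first visit to
$B_{\epsilon R}$, on the event that this visit comes before any visit to $K$. At
$u$ it is therefore $O(\epsilon^\beta)$.
\end{proof}

\subsection{Pairs of walks}\label{pairsec}

A {\em crossing problem} consists of a shell, an admissible set $D$, two distinct
inner tips $a,b$, and two distinct outer tips $x,y$. Let
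\[ Z=Z_D(a,b;x,y)=\sum w_D(\gamma^1\cup\gamma^2),\qquad X=G_D(a,x)\,G_D(b,y), \]
where the sum is over disjoint SAWs in $D$ from $a$ to $x$ and from $b$ to $y$. If
$D_1,D_2$ are disjoint subsets of $D$, then \eqref{chain}, \eqref{green}, and
monotonicity give
\begin{equation}\label{sandwich}
 G_{D_1}(a,x)\,G_{D_2}(b,y)\leq Z\leq X.
\end{equation}

\begin{lemma}\label{poly}
There exists $\theta<\infty$ such that if $r\leq3R/2$ and $r'\geq13R/2$, then
\[ Z\geq c\,(\Delta/R)^\theta X,\qquad\mbox{where }\Delta=\min\{|a-b|,|x-y|,R\}. \]
\end{lemma}

\begin{proof}
Let $s_0$ be a large constant. We first show, for any shell, that if
$s_0\leq s\leq\Delta$ then
\begin{equation}\label{tube}
 Z\geq c\,(s/R)^\theta R^{4-2d}\prod_{u\in\{a,b,x,y\}}\Es_{s/32d}(u).
\end{equation}
Choose a unit vector ${\bf n}(\rho)$ that is $(C/R)$-Lipschitz in $\rho$, points
along $a/|a|-b/|b|$ for $\rho\leq r+R/3$, and points along $x/|x|-y/|y|$ for
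$\rho\geq r'-R/3$. Let $H_1$ and $H_2$ be the regions where
$z\cdot{\bf n}(|z|)$ is positive and negative. This quantity is at least
$(s-1)/2$ at $a,x$ and at most $-(s-1)/2$ at $b,y$. So the balls of radius $s/32d$
about the four tips lie in the appropriate regions, at distance at least $cs$
from their boundaries.

The part of $H_i$ between the two spheres is a uniformly bi-Lipschitz image of a
half-shell. A point in it at distance at least $cs$ from its boundary is
therefore joined to its middle by a Harnack chain of $O(1+\log(R/s))$ balls. Hence
$G_{\Omega\cap H_i}(u,v)\geq c(s/R)^{\theta/2}R^{2-d}$ for two such points and a
suitable $\theta$. Now \eqref{tube} follows from \eqref{sandwich} with
$D_i=D\cap H_i$, from \eqref{cut}, and from Lemma \ref{barrier}. If
$\Delta\geq s_0$, take $s=\Delta$. Since $\Es_{s/32d}\geq\Es$, Lemma \ref{onewalk}
finishes the proof.

If $\Delta<s_0$, we first move the tips apart by hand. Suppose $|a-b|<s_0$, with
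$a$ at least as deep as $b$. Let ${\bf e}$ be the lattice unit vector that points
most steeply from $a$ into $\Omega$. Since $a$ is a tip, $a-{\bf e}\notin\Omega$,
while $a+{\bf e},a+2{\bf e},\ldots$ are deeper than $a$. So $a$ and $b$ differ in
a coordinate orthogonal to ${\bf e}$. Move both points $M=4ds_0$ steps in
direction ${\bf e}$, then $s_0$ steps away from each other in that coordinate, and
then in direction ${\bf e}$ until they reach depth $2M$. These two paths are
disjoint, lie in $\Omega$, and have bounded length. Do the same for $x,y$ if
necessary.

At the cost of a bounded factor we now have a crossing problem in a slightly
thinner shell with $\Delta\geq s_0$. Apply \eqref{tube} to it with $s=s_0$. The
escape probabilities are bounded below, so
$Z\geq cR^{-\theta}R^{4-2d}\geq cR^{-\theta}X$.
\end{proof}

Let $\Omega_t=B_{7R-t}\setminus B_{R+t}$, and consider a crossing problem in
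$\Omega_0$. For $0\leq t\leq R/2$, let $\ext_t$ be the set of quadruples $\pi$ of
disjoint SAWs in $D$ that start at $a,b,x,y$ and stop on entering $\Omega_t$. The
set $D\setminus\pi$ and the tips $a',b',x',y'$ of $\pi$ form a crossing problem in
$\Omega_t$. Put
\begin{align*}
 Z(\pi)&=w_D(\pi)\,Z_{D\setminus\pi}(a',b';x',y'),\\
 X(\pi)&=w_D(\pi)\,G_{D\setminus\pi}(a',x')\,G_{D\setminus\pi}(b',y').
\end{align*}
By \eqref{chain} and \eqref{sandwich},
$Z=\sum_{\pi\in\ext_t}Z(\pi)\leq\sum_{\pi\in\ext_t}X(\pi)$.

\begin{lemma}[Separation lemma]\label{sep}
For every crossing problem in $\Omega_0$,
\[ Z\asymp\sum_{\pi\in\ext_{R/2}}X(\pi). \]
If $|x-y|\geq R$, the same is true when only the paths from $a$ and $b$ are grown
and the outer radius is kept at $7R$.
\end{lemma}

\begin{proof}
Let $\epsilon<1/16$ be a constant to be chosen. Put $t_0=0$ and $t_j=2^{j-J}R/2$
for $1\leq j\leq J$, where $J$ is such that $1\leq\epsilon t_1<2$. For $j\geq1$,
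call $\pi\in\ext_{t_j}$ {\em close} if $\min\{|a'-b'|,|x'-y'|\}<\epsilon t_j$. The
single element of $\ext_0$ is not close. We claim that for each
$\pi_0\in\ext_{t_{j-1}}$,
\begin{equation}\label{onestep}
 \sum_{\pi\in\ext_{t_j},\ \pi_0\prec\pi,\ \pi\ {\rm close}}X(\pi)
 \leq C\epsilon^\beta X(\pi_0).
\end{equation}

To prove this, rename $D\setminus\pi_0$ as $D$ and the tips of $\pi_0$ as
$a,b,x,y$. Let $\pi^1$ consist of the new pieces grown from $a,x$, and $\pi^2$ of
those grown from $b,y$. Then
\[ X(\pi)\leq\left[w_D(\pi^2)\,G_{D\setminus\pi^2}(b',y')\right]
 \left[w_{D\setminus\pi^2}(\pi^1)\,G_{D\setminus\pi}(a',x')\right]. \]
The first bracket sums over $\pi^2$ to $G_D(b,y)$. The second is the weight of the
walks from $a$ to $x$ in $D\setminus\pi^2$ whose loop-erasure has end pieces
$\pi^1$. If $\pi$ is close, these walks visit $B(v,\epsilon t_j)$ for $v=b'$ or
$v=y'$.

Fix $\pi^2$ and $v$. The ball $B(v,t_j/4)$ lies in $D$ and contains none of
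$a,b,x,y$. In particular, $\pi^2$ runs from a neighbor of $v$ to the outside of
this ball. Let $h$ be the probability that a walk from $a$ hits $B=B(v,t_j/8)$
before leaving $D$. By (H) and the Harnack inequality, the walks from $a$ to $x$
in $D\setminus\pi^2$ that visit $B(v,\epsilon t_j)$ have weight at most
\[ h\cdot C\epsilon^\beta\cdot\max_B G_D(\cdot,x)
 \leq C\epsilon^\beta\,h\,\min_B G_D(\cdot,x)\leq C\epsilon^\beta G_D(a,x). \]
This proves \eqref{onestep}.

Let $N_j$ be the sum of $X(\pi)$ over the $\pi\in\ext_{t_j}$ that are not close.
Classify the elements of $\ext_{t_J}$ by the last $j$ at which they are not close.
Then \eqref{onestep} gives
\[ \sum_{\pi\in\ext_{t_J}}X(\pi)\leq\sum_{j=0}^J(C\epsilon^\beta)^{J-j}N_j . \]
On the other hand, Lemma \ref{poly} gives
$Z\geq c(\epsilon)\,2^{-\theta(J-j)}N_j$ for every $j$. For $j=0$ this uses
$\Delta\geq1$ and $R\leq2^{J+1}/\epsilon$. Since $C$ and $\theta$ do not depend on
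$\epsilon$, we can choose $\epsilon$ with $C\epsilon^\beta\leq2^{-\theta-1}$. The
sum is then at most a constant times $Z$. The proof of the last assertion is the
same, with $x,y$ never moved.
\end{proof}

\begin{aside}
We never ask that a tip be far from the other {\em path}. What has already been
grown is one more obstacle outside the shell, and Lemma \ref{barrier} does not
depend on the shape of the obstacles.
\end{aside}

\subsection{The theorem up to constants}\label{regsec}

For $\zeta\in\pairs(3R/2)$ with tips $a',b'$, let
$Y(\zeta)=w(\zeta)\,\Es(a')\,\Es(b')$, where $\Es$ is computed in
$\Z^d\setminus\zeta$. For $\eta\in\pairs(R)$, let
\[ Y[\eta]=\sum_{\eta\prec\zeta}Y(\zeta),\qquad
 f_R(\eta)=Y[\eta]\Big/\sum_\zeta Y(\zeta). \]
We call a probability measure $\nu$ on pairs {\em regular at $R$} if, for all
$\eta\in\pairs(R)$ and $0<\epsilon\leq1$,
\begin{gather}
 \nu[\eta]\asymp f_R(\eta),\label{R1}\\
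 \nu\{\eta\prec\gamma,\ \mbox{some $\gamma^i$ visits $B_{\epsilon R}$ after
 leaving $B_{3R/2}$}\}\leq C\epsilon^\beta\,\nu[\eta].\label{R2}
\end{gather}
For \eqref{R1} it is enough to show that $\nu[\eta]$ is comparable to $Y[\eta]$
times a factor that does not depend on $\eta$.

\begin{proposition}\label{reg1}
If $\xi$ is a boundary condition outside $B_{7R}$, then $\nu_\xi$ is regular at
$R$.
\end{proposition}

\begin{proof}
Regularity is preserved by mixtures. By the Markov property we may therefore
assume that $\xi=(D,x,y)$, where $x,y$ are outer tips of $\Omega_0$. If $\eta$ has
tips $a,b$, then $\nu_\xi[\eta]$ is proportional to
$w_{\hat D}(\eta)\,Z_{D\setminus\eta}(a,b;x,y)$.

An element of $\ext_{R/2}$ consists of an extension $\zeta\in\pairs(3R/2)$ of
$\eta$ and a pair $\chi$ grown from $x,y$. The choices of $\zeta$ and $\chi$ do
not constrain each other. By Lemmas \ref{sep} and \ref{onewalk} and
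\eqref{factor}, the last product is comparable to
\[ Y[\eta]\ \sum_\chi w_{\hat D}(\chi)\,\kappa(D\setminus\chi,R)\,
 R^{4-2d}\,\Es(x')\,\Es(y'). \]
The sum does not depend on $\eta$, which proves \eqref{R1}.

A visit of the kind described in \eqref{R2} takes place between the tips of
$\zeta$ and those of $\chi$. A loop-erasure is contained in its walk. So, by
Lemma \ref{onewalk}, such pairs contribute at most $C\epsilon^\beta X(\pi)$ to
$Z(\pi)$. Summing over $\pi$ and using Lemma \ref{sep} gives \eqref{R2}.
\end{proof}

We turn to $\lambda_n$. If $K\subset C_n$ contains a path from $0$ to a neighbor
of $u\in\p C_n$, let
\[ \psi(K,u)=g_K(u)\,\frac{w(K)}{w_{\hat C_n}(K)} . \]
When $d=2$, a loop that disconnects $0$ from $\p C_n$ meets both paths of every
pair, so omitting such loops from $L_n$ only multiplies $\lambda_n$ by a constant.
In every dimension, then, up to a factor that depends only on $n$,
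\begin{equation}\label{lam}
 \lambda_n(\gamma)=w_{\hat C_n}(\gamma)\,\psi(\gamma^1,u^1)\,\psi(\gamma^2,u^2),
\end{equation}
where $u^1,u^2$ are the tips. The function $\psi$ depends only weakly on the
inner part of $K$:
\begin{equation}\label{psi}
 \left|\log\frac{\psi(K\cup B_s,u)}{\psi(K,u)}\right|\leq C(se^{-n})^\beta,
 \qquad R_0\leq s\leq\tfrac35e^n .
\end{equation}
For the factor $w(K)/w_{\hat C_n}(K)$, this is Lemma \ref{looplemma}. For the
factor $g_K(u)$, it follows from the two estimates in Lemma \ref{onewalk}(2) at
scale $e^n$, since $K$ and $K\cup B_s$ give the same value of $\Es(u)$.

\begin{proposition}\label{reg2}
If $\frac23e^{n-1}\leq R\leq e^{n-1}$, then $\lambda_n^\#$ is regular at $R$.
\end{proposition}

\begin{proof}
Write $\gamma\in\pairs_n$ as $\zeta\in\pairs(3R/2)$ followed by
$(\omega^1,\omega^2)$. By \eqref{psi} we may replace $\psi(\gamma^i,u^i)$ with
$\psi(\zeta\cup\omega^i,u^i)$ in \eqref{lam}, at the cost of a bounded factor.
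Expand using \eqref{chain}, and apply \eqref{factor} with $D=C_n$. After
multiplying $\lambda_n$ by a factor that depends only on $n$ and $R$, we get
\begin{equation}\label{lam2}
 \lambda_n(\gamma)\asymp w(\zeta)\,e^{-\Lambda}\prod_{i=1,2}
 w_{\Z^d\setminus\zeta}(\omega^i)\,g_{\zeta\cup\omega^i}(u^i),
\end{equation}
where $\Lambda$ is the measure of the loops in $C_n\setminus\zeta$ that meet both
$\omega^1$ and $\omega^2$.

For an upper bound, drop $e^{-\Lambda}$ and let the $\omega^i$ range
independently. By \eqref{gsum} and Lemma \ref{onewalk}(2),
\[ \lambda_n[\zeta]\leq C\,w(\zeta)\,g_\zeta(a')\,g_\zeta(b')\leq CY(\zeta). \]
By \eqref{gsum} and monotonicity, the $\omega^1$ that visit $B_{\epsilon R}$
contribute at most
$g_\zeta(a')-g_{\zeta\cup B_{\epsilon R}}(a')\leq C\epsilon^\beta g_\zeta(a')$ to
the sum over $\omega^1$. The same holds for $\omega^2$. So both \eqref{R1} and
\eqref{R2} will follow from $\lambda_n[\eta]\geq cY[\eta]$.

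Fix opposite outer tips $x,y$ of $\Omega_0$. Enlarge $\Lambda$ to count loops in
all of $\Z^d\setminus\zeta$, and apply Lemma \ref{onewalk} in the shell
$B_{7R}\setminus C_n$, where $\Es(x)=\Es(y)=1$. Then \eqref{lam2} and
\eqref{sandwich} give
\[ \lambda_n(\gamma)\geq c\,w(\gamma)\,g_\gamma(u^1)\,g_\gamma(u^2)
 \geq c\,R^{2d-4}\,w(\gamma)\,Z_{\Z^d\setminus\gamma}(u^1,u^2;x,y). \]
Sum over the extensions $\gamma$ of $\eta$. By the last assertion of Lemma
\ref{sep} and by Lemma \ref{onewalk},
\[ \lambda_n[\eta]\geq c\,R^{2d-4}\,w(\eta)\,Z_{\Z^d\setminus\eta}(a,b;x,y)
 \geq c\,Y[\eta]. \qedhere \]
\end{proof}

\subsection{Forgetting the boundary condition}\label{mixsec}

Fix an integer $k_0$ with $\frac23e^{k_0}\geq R_0$, and let $k\geq k_0$ and
$N\geq k+5$. We compare two measures.
\begin{itemize}
\item $\nu=\nu_\xi$, where $\xi$ has level $N+2$. Expectations are taken with
respect to $\nu$.
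\item $\nu'$ is either another such measure or $\lambda_{N+1}^\#$.
\end{itemize}
Both are regular at $e^N$ and at $\frac23e^N$. Since $7<e^2$, the measure $\nu$ is
regular at all smaller $R\geq R_0$ as well. Let $\zeta\in\pairs_N$ be the initial
part of $\gamma$, and put $\Phi=\nu'[\zeta]/\nu[\zeta]$. By \eqref{R1} there is a
constant $0<c_1<1$ with
\[ c_1\leq\Phi\leq1/c_1 . \]
Let $\F_j$ be generated by the parts of the two paths from their last visits to
$C_j$ onward. These $\sigma$-algebras increase as $j$ decreases. We write
$\beta'=\beta/3$.

\begin{lemma}\label{local}
For $k+2\leq j\leq N-3$ there is an $\F_j$-measurable $\Phi_j$ such that for all
$\eta\in\pairs_k$,
\[ \E\left[\,|\Phi-\Phi_j|;\ \eta\prec\gamma\,\right]
 \leq Ce^{-\beta'(N-j)}\,\nu[\eta]. \]
In particular, $\E|\Phi-\Phi_j|\leq Ce^{-\beta'(N-j)}$.
\end{lemma}

\begin{proof}
Let $\ell=(N-j)/3$. Let $\good$ be the event that
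\begin{itemize}
\item neither path of $\zeta$ visits $C_j$ after leaving $C_{j+\ell}$, and
\item neither path of $\gamma$ visits $C_{j+2\ell}$ after leaving $C_N$.
\end{itemize}
We use $[\eta]$ also for the event $\{\eta\prec\gamma\}$. We claim that
\begin{equation}\label{bad}
 \nu([\eta]\setminus\good)+\nu'([\eta]\setminus\good)
 \leq Ce^{-\beta\ell}\,\nu[\eta].
\end{equation}
For the second condition, apply \eqref{R2} to both measures at $R=\frac23e^N$ and
sum over the extensions of $\eta$. For the first, do the same for $\nu$ at
$R=\frac23e^{j+\ell}$. This condition depends only on $\zeta$, so the bound passes
to $\nu'$ because $\Phi\leq1/c_1$.

On $\good$, cut the paths at their last visits to $C_j$ and at their first exits
from $C_N$. Call the three pairs of pieces $\sigma,\tau,\omega$, where $\tau$
records the cutting points. Then $\sigma\subset C_{j+\ell}$, $\omega$ avoids
$C_{j+2\ell}$, and for fixed $\tau$ the choices of $\sigma$ and $\omega$ do not
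constrain each other. By \eqref{chain} and Lemma \ref{looplemma} with $K=\tau$,
\[ \nu(\gamma)=w_{\hat C_{j+2\ell}\setminus\tau}(\sigma)\;U(\tau,\omega)\;
 \exp\{O(e^{-\beta\ell})\} \]
for some function $U$. The same formula holds for $\nu'$ with another function
$U'$; for $\lambda^\#_{N+1}$ we also use \eqref{lam} and \eqref{psi}. Sum over
$\omega$, and let $q(\tau)=\sum_\omega U'/\sum_\omega U$, with $q(\tau)=0$ if the
denominator vanishes. Whenever $\nu([\zeta]\cap\good)>0$,
\[ q(\tau)\,\nu([\zeta]\cap\good)=\nu'([\zeta]\cap\good)\,[1+O(e^{-\beta\ell})]. \]
Comparing this with $\Phi\,\nu[\zeta]=\nu'[\zeta]$, we get
\[ |\Phi-q(\tau)|\;\nu([\zeta]\cap\good)\leq
 \Phi\,\nu([\zeta]\setminus\good)+\nu'([\zeta]\setminus\good)
 +Ce^{-\beta\ell}\nu'[\zeta]. \]

For general $\gamma$, let $\tau$ run from the last visits to $C_j$ to the next
exits from $C_N$, and set $\Phi_j=\min\{q(\tau),1/c_1\}$. This is
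$\F_j$-measurable. We have $|\Phi-\Phi_j|\leq|\Phi-q(\tau)|$ on $\good$, and
$|\Phi-\Phi_j|\leq1/c_1$ everywhere. Summing over the extensions $\zeta$ of $\eta$
and using \eqref{bad} proves the lemma.
\end{proof}

\begin{proposition}\label{mix}
There exists $\alpha>0$ such that the following holds. For $k\geq k_0$ and
$\eta\in\pairs_k$ there is a number $p(\eta)>0$ such that, if $n>k$ and $\nu'$ is
either $\lambda_n^\#$ or a measure $\nu_\xi$ of level $n+1$, then
\[ \nu'[\eta]\asymp p(\eta),\qquad
 |\nu'[\eta]-p(\eta)|\leq Ce^{\alpha(k-n)}\,p(\eta). \]
\end{proposition}

\begin{proof}
Let $f=f_{e^k}(\eta)$. For $j\geq k+2$, let $I_j$ be the smallest closed interval
that contains $\nu_\xi[\eta]$ for all $\xi$ of level $j$, and let $\delta_j$ be its
length. These intervals decrease, and they lie in $[cf,Cf]$ by Proposition
\ref{reg1}. Choose $p=p(\eta)$ in their intersection. By \eqref{R1} at
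$R=e^{n-1}$, summed over the extensions of $\eta$, we also have
$\lambda_n^\#[\eta]\asymp f$. This proves the first assertion.

Let $\nu,\nu',\Phi$ be as at the start of this subsection. Let $3\leq L\leq N-k-2$
and $J=N-L$. By the Markov property, $M_j=\nu([\eta]\mid\F_j)$ takes values in
$I_j$, so $|M_j-p|\leq\delta_j$. Since $\E\Phi=1$,
\begin{align*}
 \nu'[\eta]-\nu[\eta]&=\E[(\Phi-1)(1_{[\eta]}-p)]\\
 &=\E[(\Phi-1)M_J]+\E[(\Phi_J-\Phi)(M_J-p)]\\
 &\quad+\sum_{j=k+2}^{J-1}\E[(\Phi_j-\Phi_{j+1})(M_j-p)]
  +\E[(\Phi-\Phi_{k+2})(1_{[\eta]}-p)].
\end{align*}
The function $(\Phi-c_1)/(1-c_1)$ is a probability density. So the first term is
$1-c_1$ times the difference of two averages of $M_J$, and its absolute value is
at most $(1-c_1)\delta_J$. Lemma \ref{local} bounds the other terms, and we get
\begin{equation}\label{renew}
 |\nu'[\eta]-\nu[\eta]|\leq(1-c_1)\,\delta_{N-L}
 +C\sum_{j=k+2}^{N-L}e^{-\beta'(N-j)}\delta_j+Ce^{-\beta'(N-k)}f .
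\end{equation}
In particular, the right-hand side is an upper bound for $\delta_{N+2}$.

Choose first $L$ large, and then $\alpha\in(0,\beta')$ small, so that
\[ e^{2\alpha}\Big[(1-c_1)e^{\alpha L}
 +2C\sum_{i\geq L}e^{-(\beta'-\alpha)i}\Big]\leq1 . \]
Take $C_1\geq1$ such that $\delta_j\leq C_1e^{\alpha(k-j)}f$ for
$k+2\leq j<k+L+4$. By \eqref{renew} and induction, this bound holds for all
$j\geq k+2$. This proves the proposition for the measures $\nu_\xi$. For
$\lambda_n^\#$, apply \eqref{renew} once more, with $N=n-1$, if $n\geq k+L+3$. For
smaller $n$ the first assertion is enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{finalsec}

Recall that $\lambda^\#_{A,x,y}$ is a mixture of measures $\nu_\xi$ of level
$n+1$. So for $k\geq k_0$, Proposition \ref{mix} gives both \eqref{main1} and
\eqref{main2}. What remains is the finite set of pairs $\eta\in\pairs_k$ with
$k<k_0$.

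We first check that such an $\eta$ can be continued, inside $C_{k+2}$, to any two
distinct vertices $x,y\in C_{k+2}$ that have neighbors outside $C_{k+2}$. In a
layer $B_{s+2}\setminus B_s$, one can walk from any vertex to the positive half of
a given coordinate axis without decreasing that coordinate. To do so, increase
that coordinate whenever this moves $|z|$ in the direction of $s+1$, and otherwise
use another coordinate to move $|z|$ in that direction. Two distinct vertices
differ in some coordinate, so they can be led by disjoint paths to opposite halves
of that axis. Do this for the tips of $\eta$ in the innermost layer of
$C_{k+2}\setminus C_k$, and for $x,y$ in the outermost layer. Take a coordinate
plane that contains both axes. Between the two layers it contains two concentric
lattice squares, because $(e^k+4)\sqrt2<e^{k+2}-2$. Making at most one quarter
turn on each square, we can join the four paths in either pairing.

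It follows that $\nu_\xi[\eta]\geq c$ for every $\xi$ of level $k+2$. Indeed, by
the Markov property we may assume $x,y\in C_{k+2}$. The pair just constructed then
has weight at least $c$, while the total weight is at most $C$ by
\eqref{sandwich}. In particular, $\eta$ has an extension in every $\pairs_n$ with
$n>k$, and so $\lambda_n^\#[\eta]>0$.

Now let $p(\eta)>0$ be the sum of $p(\eta')$ over the extensions
$\eta'\in\pairs_{k_0}$ of $\eta$. For $n>k_0$, we obtain \eqref{main1} and
\eqref{main2} by summing the estimates for these $\eta'$. For $k<n\leq k_0$, the
numbers $p(\eta)$, $\lambda_n^\#[\eta]$, and $\lambda^\#_{A,x,y}[\eta]$ all lie in
$[c,1]$, and the estimates hold after $C$ is increased. \qed

\end{document}
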